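\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\EY}{{\overline Y}}\newcommand{\EU}{{\overline U}}
\newcommand{\Echi}{{\overline\chi}}
\newcommand{\Ep}{{\overline p}}\newcommand{\Em}{{\overline m}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{Tilings and the Equivalence of Three Graph Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merino and Noble proved that the extended $U$-polynomial, the extended
polychromate and the extended Tutte symmetric function determine one
another. We give a short, self-contained proof. A tiling of a graph is a
set of vertex-disjoint subgraphs covering its vertices. The three
invariants count the tilings whose tiles are, respectively, connected,
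induced and distinctly coloured, and each count is equivalent to the count
of all tilings. For the two polynomials the argument uses no symmetric
functions, and it gives explicit formulae in both directions.
\end{abstract}

\section{Introduction}
This paper gives a simpler proof of a theorem of Merino and
Noble~\cite{MN}, which settled a question of Welsh about generalizations
of the Tutte polynomial. As in~\cite{MN}, two graph invariants are called
\emph{equivalent} if the coefficients of either one, together with the
number of vertices, determine the coefficients of the other.

The $U$-polynomial was shown to be equivalent to Stanley's Tutte symmetric
function~\cite{stanley} by Noble and Welsh~\cite{NW}, and to Brylawski's
polychromate~\cite{bry} by Sarmiento~\cite{sarm}. Each of the three has an
\emph{extended}, or \emph{strong}, version, which counts edges separately
in each component, colour class or block. For the polychromate this goes
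back to Bollob\'as and Riordan~\cite{BR}. Welsh asked whether the two
extended polynomials are still equivalent.

Merino and Noble showed that they are by introducing the extended Tutte
symmetric function and expanding it in two families of power series. One
expansion generalizes Whitney's formula for the chromatic polynomial. To
recover the polynomials from the expansions they need each family to be a
basis, which they state without proof. We know of no other proof of their
theorem. The same route is taken for vertex-weighted versions of the
unextended invariants in~\cite{ACSZ}, and the recent paper~\cite{KNSV},
which adds a further equivalent polynomial, quotes the theorem
from~\cite{MN}.

The key step here is to compare both polynomials with the finite set of
all \emph{tilings} of the graph. Every tiling comes from exactly one
tiling with connected tiles by merging tiles, and from exactly one tiling
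with induced tiles by deleting edges. Both operations decrease the number
of tiles plus the number of edges, so both counts can be inverted. That is
the whole answer to Welsh's question: it needs no power series, no
Whitney expansion and no basis theorem. The symmetric function is then
seen to count tilings as well, and the two expansions of~\cite{MN},
including their uniqueness, follow as a corollary.

The individual ingredients are familiar. Merging is the classical
transition from power sums to augmented monomials; see
Doubilet~\cite{doubilet} and, for several alphabets, Rosas~\cite{rosas}.
Merino and Noble use it to rederive Sarmiento's theorem. The binomial
relation between counts of subgraphs and of induced subgraphs appears, for
instance, in~\cite{tadesse}, and a componentwise binomial transform is
used in~\cite{KNSV}. A tiling with coloured tiles is a configuration of
the Edwards--Sokal coupling~\cite{ES}, and these objects index the double
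sum in the Whitney expansion of~\cite{MN}. Our contribution is to make
uncoloured tilings the central object, so that one triangularity
observation does the work of both basis theorems.

Section~2 fixes notation and introduces tilings. Section~3 recalls the
three invariants and states the theorem in full. Section~4 contains the
proof, followed by explicit formulae and Sarmiento's theorem. We close
with a remark and a question.

\section{Pair partitions and tilings}
Graphs are finite, and loops and parallel edges are allowed. For a graph
$G=(V,E)$ we put $n=|V|$, and for $A\subseteq E$ we write $G|A$ for the
spanning subgraph $(V,A)$.

A \emph{pair partition} is a finite multiset
$\tau=\{(a_1,b_1),\ldots,(a_k,b_k)\}$ of pairs of integers with
$a_r\geq1$ and $b_r\geq0$. Let $R$ be the ring of polynomials over
$\mathbb Q$ in variables $w_{a,b}$, where $a\geq1$ and $b\geq0$. Its
monomials are the products
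\[ w_\tau=w_{a_1,b_1}\cdots w_{a_k,b_k}. \]
The \emph{height} of $w_\tau$ is $k+b_1+\cdots+b_k$.

To state the theorem we need two power series from~\cite{MN}, in variables
$x_1,x_2,\ldots$ and $t_1,t_2,\ldots\,$. Put
$\Ep_{a,b}=\sum_{i\geq1}x_i^at_i^b$ and
\[
\Ep_\tau=\prod_{r=1}^k\Ep_{a_r,b_r},\qquad
\Em_\tau=\sum_{\substack{i_1,\ldots,i_k\geq1\\ \text{distinct}}}\
\prod_{r=1}^k x_{i_r}^{a_r}(1+t_{i_r})^{b_r}.
\]
We assume nothing about these series beyond their definitions.

A \emph{tiling} of $G$ is a set $T$ of subgraphs of $G$, called
\emph{tiles}, whose vertex sets are non-empty and partition $V$. A tile
need not be connected and need not be induced. We call $T$
\emph{connected} if all its tiles are connected, and \emph{induced} if all
its tiles are induced subgraphs of $G$. Define
\[
w(T)=\prod_{H\in T}w_{|V(H)|,|E(H)|},\qquad S_G=\sum_T w(T),
\]
where the sum runs over all tilings of $G$. For example, a triangle has
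\begin{equation}\label{eq:triangle}
S_G=w_{1,0}^3+3w_{1,0}(w_{2,0}+w_{2,1})
+w_{3,0}+3w_{3,1}+3w_{3,2}+w_{3,3}.
\end{equation}

\section{Three invariants}
The \emph{extended $U$-polynomial} is
\[
\EU_G=\sum_{A\subseteq E}\ \prod_{H}z_{|V(H)|,\,|E(H)|-|V(H)|+1},
\]
where $H$ runs over the components of $G|A$. We rename $z_{i,j}$ as
$w_{i,i+j-1}$ throughout, so that $\EU_G\in R$. The \emph{extended
polychromate} is
\[
\Echi_G=\sum_{\pi}\ \prod_{B\in\pi}w_{|B|,e(B)},
\]
where $\pi$ runs over the partitions of $V$ and $e(B)$ is the number of
edges with both ends in $B$. (Its variables are called $x_{a,b}$
in~\cite{MN}.) In the language of tilings, these definitions read
\begin{equation}\label{eq:defs}
\EU_G=\sum_{T\text{ connected}}w(T),\qquad
\Echi_G=\sum_{T\text{ induced}}w(T).
\end{equation}
For the triangle,
\[
\EU_G=w_{1,0}^3+3w_{1,0}w_{2,1}+3w_{3,2}+w_{3,3},\qquad
\Echi_G=w_{1,0}^3+3w_{1,0}w_{2,1}+w_{3,3}.
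\]

The \emph{extended Tutte symmetric function} is
\begin{equation}\label{eq:Y}
\EY_G=\sum_{\kappa}\ \prod_{i\geq1}
x_i^{|\kappa^{-1}(i)|}(1+t_i)^{e(\kappa^{-1}(i))},
\end{equation}
where $\kappa$ runs over all colourings of $V$ by positive integers.

The following statement collects the main results of~\cite{MN}.

\begin{theorem}[Merino and Noble]\label{th:main}
The invariants $\EU$, $\Echi$ and $\EY$ are equivalent. Moreover, the
following hold for every graph $G$.
\begin{enumerate}
\item $\EY_G=\EU_G(z_{i,j}=\Ep_{i,i+j-1})$. The expansion of $\EY_G$ in
the series $\Ep_\tau$ is unique, and replacing each factor $\Ep_{a,b}$ in
it by $z_{a,b-a+1}$ gives $\EU_G$.
\item $\EY_G$ has a unique expansion in the series $\Em_\tau$, and the
coefficient of $\Em_\tau$ in it is the coefficient of $w_\tau$ in
$\Echi_G$.
\end{enumerate}
\end{theorem}

\section{Equivalences}
\subsection{The two polynomials}
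We define linear maps $M$ (merge tiles) and $D$ (delete edges) from $R$ to
itself. For $\tau=\{(a_1,b_1),\ldots,(a_k,b_k)\}$ let
\[
M(w_\tau)=\sum_{\sigma}\prod_{B\in\sigma}w_{a_B,b_B},\qquad
D(w_\tau)=\prod_{r=1}^k\sum_{j=0}^{b_r}\binom{b_r}{j}w_{a_r,j},
\]
where $\sigma$ runs over the partitions of $\{1,\ldots,k\}$, and
$a_B=\sum_{r\in B}a_r$ and $b_B=\sum_{r\in B}b_r$.

\begin{theorem}\label{th:polys}
The maps $M$ and $D$ are invertible, and for every graph $G$,
\[ M(\EU_G)=S_G=D(\Echi_G). \]
In particular $\EU$, $S$ and $\Echi$ are equivalent.
\end{theorem}

\begin{proof}
Every tiling arises from exactly one connected tiling $T$, namely the set
of components of its tiles, by partitioning $T$ into groups and taking the
union of each group. The tilings arising from $T$ contribute $M(w(T))$ to
$S_G$.

Every tiling also arises from exactly one induced tiling $T$, namely the
one with the same vertex sets, by keeping a subset of the edges of each
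tile. The tilings arising from $T$ contribute $D(w(T))$ to $S_G$. Summing
over $T$ in each case and using~\eqref{eq:defs} gives the two equalities.

Finally, each of $M$ and $D$ sends a monomial to itself plus monomials of
smaller height. So both are invertible, by induction on height.
\end{proof}

This answers Welsh's question. For the triangle,
$M(w_{1,0}^3)=w_{1,0}^3+3w_{1,0}w_{2,0}+w_{3,0}$ and
$M(w_{1,0}w_{2,1})=w_{1,0}w_{2,1}+w_{3,1}$, and both $M(\EU_G)$ and
$D(\Echi_G)$ are seen to equal~\eqref{eq:triangle}.

\subsection{The symmetric function}
Let $L$ (label the tiles with distinct colours) be the linear map from $R$
to power series given by
\[
L(w_\tau)=\sum_{\substack{i_1,\ldots,i_k\geq1\\ \text{distinct}}}\
\prod_{r=1}^k x_{i_r}^{a_r}t_{i_r}^{b_r}.
\]

\begin{theorem}\label{th:symm}
The map $L$ is injective, and $\EY_G=L(S_G)$ for every graph $G$. In
particular $\EY$ and $S$ are equivalent.
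\end{theorem}

\begin{proof}
The monomial $x_1^{a_1}t_1^{b_1}\cdots x_k^{a_k}t_k^{b_k}$ occurs in
$L(w_\tau)$ and in no other $L(w_{\tau'})$, so $L$ is injective. Expanding
the powers of $1+t_i$ in~\eqref{eq:Y} amounts to choosing a set of edges
inside each non-empty colour class. So the terms of $\EY_G$ correspond to
the tilings with distinctly coloured tiles, a tile $H$ of colour $i$
contributing the factor $x_i^{|V(H)|}t_i^{|E(H)|}$. Their sum is $L(S_G)$.
\end{proof}

The three invariants are therefore equivalent, and the two expansions
follow at once.

\begin{corollary}\label{cor:bases}
The series $\Ep_\tau$ are linearly independent, as are the series
$\Em_\tau$, and parts 1 and 2 of Theorem~\ref{th:main} hold.
\end{corollary}

\begin{proof}
Multiplying out $\Ep_\tau$ gives a sum over all tuples $(i_1,\ldots,i_k)$,
and grouping the tuples according to which entries are equal shows that
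$\Ep_\tau=LM(w_\tau)$. The binomial theorem gives $\Em_\tau=LD(w_\tau)$.
Since $LM$ and $LD$ are injective, each family is linearly independent.
By Theorems~\ref{th:polys} and~\ref{th:symm},
\[ \EY_G=LM(\EU_G)=LD(\Echi_G). \]
So the coefficient of $\Ep_\tau$ in $\EY_G$ is that of $w_\tau$ in
$\EU_G$, which is part~1, and the coefficient of $\Em_\tau$ in $\EY_G$ is
that of $w_\tau$ in $\Echi_G$, which is part~2.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\subsection{Explicit formulae}
Merino and Noble expected a direct passage between $\EU$ and $\Echi$ to be
very complicated, and did not give one. Theorem~\ref{th:polys} supplies
it.

\begin{proposition}
For every graph $G$ we have $\Echi_G=D^{-1}M(\EU_G)$ and
$\EU_G=M^{-1}D(\Echi_G)$, where
\begin{align*}
D^{-1}(w_\tau)&=\prod_{r=1}^k\sum_{j=0}^{b_r}
(-1)^{b_r-j}\binom{b_r}{j}w_{a_r,j},\\
M^{-1}(w_\tau)&=\sum_\sigma\prod_{B\in\sigma}
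(-1)^{|B|-1}(|B|-1)!\;w_{a_B,b_B}.
\end{align*}
\end{proposition}

\begin{proof}
Only the inverses need checking. The map $D$ is a substitution for the
variables, and binomial inversion gives the first formula. For the second,
fix $\tau$ and put $v_\sigma=\prod_{B\in\sigma}w_{a_B,b_B}$. Then
$M(v_\sigma)$ is the sum of $v_\rho$ over all coarsenings $\rho$ of
$\sigma$, and $w_\tau=v_{\hat0}$ for the partition $\hat0$ into
singletons. M\"obius inversion in the partition lattice gives
$w_\tau=\sum_\sigma\mu(\hat0,\sigma)M(v_\sigma)$, and
$\mu(\hat0,\sigma)=\prod_{B\in\sigma}(-1)^{|B|-1}(|B|-1)!$
by~\cite{rota}.
\end{proof}

Sarmiento's theorem is obtained by specializing. The ordinary
$U$-polynomial and polychromate are
\[
U_G(\vect x,y)=\EU_G\bigl(z_{i,j}=x_i(y-1)^j\bigr),\qquad
\chi_G(\vect x,y)=\Echi_G(w_{a,b}=x_ay^b).
\]
Let $M_0$ be the $\mathbb Q[t]$-linear map sending
$x_{a_1}\cdots x_{a_k}$ to $\sum_\sigma\prod_{B\in\sigma}x_{a_B}$. The
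identity below is a form of the last proposition of~\cite{MN}.

\begin{proposition}
For every graph $G$,
\[ \chi_G(\vect x,1+t)=M_0\bigl(t^nU_G(\vect x/t,1+t)\bigr). \]
Hence $U$ and $\chi$ are equivalent.
\end{proposition}

\begin{proof}
Put $w_{a,b}=x_at^b$ in $D(\Echi_G)=M(\EU_G)$. The left side becomes
$\chi_G(\vect x,1+t)$ by the binomial theorem. On the right, $\EU_G$
becomes $t^nU_G(\vect x/t,1+t)$ and $M$ becomes $M_0$. The map $M_0$ is
invertible because it sends each product $x_{a_1}\cdots x_{a_k}$ to itself
plus products with fewer factors.
\end{proof}

\section{Conclusions and a question}
The relations between the four invariants are summarized by the following
diagram, in which $M$ and $D$ are invertible and $L$ is injective.
\[
\begin{array}{ccccc}
\EU_G&\overset{M}{\longrightarrow}&S_G&\overset{D}{\longleftarrow}&\Echi_G\\[1mm]
&&\phantom{\scriptstyle L}\big\downarrow{\scriptstyle L}&&\\[1mm]
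&&\EY_G&&
\end{array}
\]
Neither $M$ nor $D$ changes the terms of greatest height in a polynomial.
So if the invariants distinguish two graphs $G$ and $G'$, then
$\EU_G-\EU_{G'}$ and $\Echi_G-\Echi_{G'}$ have exactly the same terms of
greatest height.

Merino and Noble asked for two loopless graphs that $\EU$ distinguishes
but $U$ does not, and such a pair of multigraphs is given in~\cite{KNSV}.
Tilings suggest another question. Does $S_G$ determine the sum of $w(T)$
over the tilings that are both connected and induced? These are the
connected set partitions studied in~\cite{STT}. Our argument does not
apply to them, because the number of connected spanning subgraphs of a
tile is not determined by its numbers of vertices and edges.

\end{document}
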